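\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{prop}{Proposition \ref{tech}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp Maximal Inequalities for Hamming Spheres]{Sharp Maximal Inequalities for Spherical Means in $\Z_{m_1+1}\times\dots\times\Z_{m_N+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give $X=\Z_{m_1+1}\times\dots\times\Z_{m_N+1}$ the Hamming metric, let $\sigma_k$ be the uniform probability measure on the sphere of radius $k$, and put $Mf:=\max_k|\sigma_k*f|$. We prove that
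\[ \|Mf\|_{L^p(X)}\le\Big(1+\frac{C}{p-1}\Big)\|f\|_{L^p(X)},\qquad 1<p<\infty, \]
with one absolute constant $C$ for all $N$ and all $m_1,\dots,m_N\geq1$, together with the corresponding $L\log L$ inequality. This is optimal up to the value of $C$. It removes the dependence on $m$ from the theorem of Greenblatt, Kolla and Krause on $\Z_{m+1}^N$ and determines the dependence on $p$. At $p=1$ we show that the weak-type norm of $M$ on $\Z_{m+1}^N$ is comparable to $\sqrt{N/m}$ as soon as $N\ge m^4$. On the hypercube its order is therefore exactly $\sqrt N$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Write $M_B^{\RR^N}$ for the centered maximal operator over Euclidean balls in $\RR^N$. The model for the estimates in this paper is the following theorem of Stein.

\begin{theorem}[\cite{SS}, Theorem A]
If $p>1$, the norms of $M_B^{\RR^N}$ on $L^p(\RR^N)$ are bounded uniformly in $N$.
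\end{theorem}

Bourgain \cite{B} proved the same for cubes. The analogue for Euclidean balls in $\Z^N$ was recently obtained by Jin and Su \cite{JS} and by Hormozi, Niksi\'nski and Wr\'obel \cite{HNW}.

Our setting is the finite group
\[ X:=\Z_{m_1+1}\times\dots\times\Z_{m_N+1},\qquad m_1,\dots,m_N\ge1, \]
with counting measure and the Hamming length $|y|:=|\{j:y(j)\neq0\}|$. Let $Z_k$ be the number of points of length $k$, and set
\[ \sigma_k:=\frac1{Z_k}1_{\{|y|=k\}},\qquad Mf:=\max_{0\le k\le N}|\sigma_k*f|. \]
Harrow, Kolla and Schulman \cite{HKS} bounded $M$ on $L^2(\Z_2^N)$ independently of $N$, and Krause \cite{BK} reached every $p>1$. Greenblatt, Kolla and Krause then treated larger alphabets.

\begin{theorem}[\cite{BK} for $m=1$; \cite{GKK} for $m\ge2$]\label{old}
Given $p>1$ and $m\ge1$, there is a $C_{p,m}$ such that $\|Mf\|_{L^p(\Z_{m+1}^N)}\le C_{p,m}\|f\|_{L^p(\Z_{m+1}^N)}$ for every $N$.
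\end{theorem}

For unequal factors, \cite{GKK} deduces a bound depending on $p$ and $\max_jm_j$. Since then, Gao and Xu \cite{GX} have extended Theorem \ref{old} to operator-valued functions, and {\L}y\.zwa \cite{Ly} has studied variation seminorms on $L^2(\Z_2^N)$. We know of no earlier bound that is uniform in $m$, and of none with the right growth as $p\to1$, even for $m=1$. Our main theorem gives both.

\begin{theorem}\label{MAIN}
There is an absolute constant $C$ such that, for all $N$, all $m_1,\dots,m_N\geq 1$ and all $f:X\to\C$,
\begin{equation}\label{Lp}
\|Mf\|_{L^p(X)}\le\Big(1+\frac C{p-1}\Big)\|f\|_{L^p(X)},\qquad 1<p<\infty,
\end{equation}
and
\begin{equation}\label{LlogL}
\sum_{x\in X}\big(Mf(x)-C\lambda\big)_+\le C\sum_{|f(x)|>\lambda}|f(x)|\log\frac{e|f(x)|}{\lambda},\qquad\lambda>0.
\end{equation}
Conversely, for each fixed $m\ge1$ and $1<p<\infty$,
\begin{equation}\label{lower}
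\sup_N\|M\|_{L^p(\Z_{m+1}^N)\to L^p(\Z_{m+1}^N)}\ge1+\frac1{p-1}.
\end{equation}
\end{theorem}

At $p=1$ there is no dimension-free weak-type inequality \cite{BK}, and we are not aware of an earlier upper bound of smaller order than the trivial $N+1$. Our second theorem finds the true order for every fixed $m$.

\begin{theorem}\label{WEAK}
There are absolute constants $c,C>0$ such that, for all $m,N\ge1$,
\[ c\sqrt{N/m}\le\|M\|_{L^1(\Z_{m+1}^N)\to L^{1,\infty}(\Z_{m+1}^N)}\le C\Big(\sqrt{N/m}+N^{1/3}\log(2N)\Big). \]
In particular, the norm is comparable to $\sqrt{N/m}$ whenever $N\ge m^4$.
\end{theorem}

We do not determine the best $C$ in \eqref{Lp}, nor the order of the weak-type norm when the second term in Theorem \ref{WEAK} dominates or when the factors are unequal.

\begin{remark}
Only the sizes of the factors matter to $M$. Thus \eqref{Lp} and \eqref{LlogL} hold on every Cartesian product of finite complete graphs. In particular, the corollary of \cite{GKK} on Cayley graphs of finite abelian groups holds with a norm bound that does not depend on the orders of the elements. The upper bounds also pass to averages over balls, which are convex combinations of the $\sigma_k$.
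\end{remark}

The proofs in \cite{BK,GKK} rest on Ces\`aro means, Krawtchouk polynomials and analytic interpolation. From them and from \cite{HKS} we keep the idea of comparing spheres with noise operators. The core of our proof of Theorem \ref{MAIN} concerns functions with $0\le f\le e^L$, and has four steps.
\begin{enumerate}
\item Up to the radius at which the changed coordinates carry total weight $\sum 1/m_j$ of order $L$, the spherical means are dominated by pieces of martingales. The losses in Doob's inequality on these pieces telescope.
\item If the noise of mean length $k$ has length variance $v_k\gg L$, then $\sigma_k*f$ is dominated by the noise maximal function, up to an error of relative size $(L/v_k)^2$.
\item All but $O(L)$ of the radii left by the first step fall under the second, and their errors add up to $O(L)$, whatever the $m_j$ are.
\item A decomposition into level sets, as in Yano's extrapolation theorem \cite{Y}, gives \eqref{LlogL}, and integration gives \eqref{Lp}.
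\end{enumerate}
The closest precedent for the second step is \cite{HNW}, where a saddle-point integral is used to approximate the multipliers of lattice spheres by bounded combinations of discrete Gaussians. There the error is estimated in $L^2$ and interpolated, so the order of approximation depends on $p$. We use a fixed order, and we measure each point of the contour in its own Lebesgue norm.

For Theorem \ref{WEAK} we adapt the partial balayage method of Spector and Stockdale \cite{SpS}, who proved the weak-type bound $O(\sqrt N\log N)$ for Euclidean balls. By itself that method loses a logarithm here as well, and we remove it by an energy estimate in complex time. The Euclidean bound has since been lowered to $O(\log\log N)$ in \cite{WYZ}; we do not use that result.

\bigskip

The paper is arranged as follows.

In \S\ref{noise} we set up the noise operators, bound their maximal function, and prove \eqref{lower};

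in \S\ref{comparison} we carry out the first two steps, assuming the technical Proposition \ref{tech};

in \S\ref{distant} we sum over the remaining radii and finish the proof of Theorem \ref{MAIN};

in \S\ref{endpoint} we prove Theorem \ref{WEAK}; and

in \S\ref{techproof} we prove Proposition \ref{tech}.

\subsection{Notation}
All constants implied by $\lesssim$, $\gtrsim$ and $\approx$ are \emph{absolute}. We write $p'=p/(p-1)$, $\|\cdot\|_p$ for the norm of $L^p(X)$, and $\sigma_kf$ for $\sigma_k*f$. Since $Mf\le M|f|$, upper bounds need only be proved for $f\ge0$.

The operator $E_j$ averages over all $m_j+1$ values of the $j$th coordinate, and $T_j$ averages over the $m_j$ values different from the present one. These are commuting, self-adjoint, positivity preserving contractions of every $L^p$, and
\begin{equation}\label{TE}
T_j=E_j-\frac1{m_j}(I-E_j),\qquad T_jf\le\Big(1+\frac1{m_j}\Big)E_jf\quad(f\ge0).
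\end{equation}
For $S\subset\{1,\dots,N\}$, the products of $E_j$, $T_j$, $m_j$ over $j\in S$ are denoted $E_S$, $T_S$, $m_S$. Thus $E_S$ is a conditional expectation, and
\[ Z_k=\sum_{|S|=k}m_S,\qquad\sigma_k=\frac1{Z_k}\sum_{|S|=k}m_ST_S. \]

\section{The Noise Maximal Operator in $X$}\label{noise}

\subsection{The noise operators}
For $|\im z|<\pi$ define
\begin{equation}\label{noisedef}
\N_z:=\prod_{j=1}^N\frac{I+m_je^zT_j}{1+m_je^z}=\prod_{j=1}^N\big(E_j+\rho_j(z)(I-E_j)\big),\qquad\rho_j(z):=\frac{1-e^z}{1+m_je^z}.
\end{equation}
For real $s$, the operator $\N_s$ changes the coordinates independently, the $j$th with probability
\[ a_j=a_j(s):=\frac{m_je^s}{1+m_je^s}. \]
The number of changed coordinates has distribution, mean and variance
\[ \pi_s(n):=\frac{Z_ne^{ns}}{\prod_j(1+m_je^s)},\qquad\mu(s):=\sum_ja_j,\qquad v(s):=\sum_ja_j(1-a_j), \]
and $\N_s=\sum_n\pi_s(n)\sigma_n$. Differentiation gives
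\begin{equation}\label{derivs}
\partial_s\log\pi_s(n)=n-\mu(s),\qquad\mu'=v,\qquad|v'|\le v.
\end{equation}
Individual spheres will be recovered from the generating function
\begin{equation}\label{Udef}
U_{s,\theta}:=\sum_n\pi_s(n)e^{in\theta}\sigma_n=\prod_j\big((1-a_j)I+a_je^{i\theta}T_j\big).
\end{equation}
For $|\theta|<\pi$ we have $U_{s,\theta}=\varphi_s(\theta)\N_{s+i\theta}$, where $\varphi_s(\theta):=\sum_n\pi_s(n)e^{in\theta}$ satisfies
\begin{equation}\label{phibound}
|\varphi_s(\theta)|=\prod_j\big(1-2a_j(1-a_j)(1-\cos\theta)\big)^{1/2}\le e^{-v(s)\theta^2/5}.
\end{equation}

For $0<k<N$ let $s_k$ be the solution of $\mu(s_k)=k$, and put $v_k:=v(s_k)$. By a theorem of Darroch \cite{D}, if a sum of independent Bernoulli variables has integer mean, then the mean is a most likely value. With Chebyshev's inequality this gives
\begin{equation}\label{mode}
\pi_{s_k}(k)=\max_n\pi_{s_k}(n)\gtrsim(1+v_k)^{-1/2}.
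\end{equation}

\begin{proposition}\label{noisemax}
The maximal function $\N_*f:=\sup_{s\in\RR}\N_s|f|$ satisfies $\|\N_*f\|_p\le2p'\|f\|_p$ for $1<p<\infty$.
\end{proposition}

\begin{proof}
Let $f\ge0$. On $(-\infty,0]$ each $\rho_j$ decreases from $1$ to $0$. Take independent random variables $Y_j$ with $\PP(Y_j>s)=\rho_j(s)$ for $s\le0$. By \eqref{noisedef}, $\N_s=\EE\,E_{\{j:Y_j\le s\}}$. For each outcome the sets $\{j:Y_j\le s\}$ are nested, so the inequalities of Minkowski and Doob give $\|\sup_{s\le0}\N_sf\|_p\le p'\|f\|_p$.

On $[0,\infty)$ each $-m_j\rho_j$ increases from $0$ to $1$, and by \eqref{TE},
\[ \N_s=\prod_j\big(E_j-m_j\rho_j(s)(I-E_j)\big)\,\sigma_N. \]
The same argument therefore applies, with $\sigma_Nf$ in place of $f$.
\end{proof}

\subsection{The lower bound}
Noise operators at widely separated times can imitate a martingale. This device is used for lower bounds on semigroup maximal functions in \cite{CHMNW}.

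\begin{proof}[Proof of \eqref{lower}]
Here all the $\rho_j$ equal one function $\rho$. Fix $r$ and a function $F\ge0$ on $\Z_{m+1}^r$. For a large integer $n$, let $n_j:=n^{2(r-j)+1}$ and $N:=n_1+\dots+n_r$. Split the coordinates into blocks of sizes $n_1,\dots,n_r$, and let $\phi:\Z_{m+1}^N\to\Z_{m+1}^r$ list the block sums. A block sum becomes uniform as soon as one of its terms is resampled. So for $s\le0$,
\[ M(F\circ\phi)\ge\N_s(F\circ\phi)=\Big(\prod_{j=1}^r\big(E_j+\rho(s)^{n_j}(I-E_j)\big)F\Big)\circ\phi. \]
Given $0\le l\le r$, choose $s$ with $\rho(s)=\exp(-n^{-2(r-l)})$. As $n\to\infty$ the product tends to $E_{\{1,\dots,l\}}$. The fibers of $\phi$ have equal size, so the left side of \eqref{lower} is at least $\|\max_lE_{\{1,\dots,l\}}F\|_p/\|F\|_p$.

It remains to recall why Doob's constant $p'$ is sharp for the filtration generated by independent uniform digits in $\Z_{m+1}$. By monotone convergence we may use infinitely many digits. Group them into consecutive packets of equal length, so that a packet vanishes with probability $\epsilon$, a negative power of $m+1$. Let $\tau\geq 1$ be the index of the first vanishing packet. For $1<u<(1-\epsilon)^{-1/p}$ the function $F=u^\tau$ is in $L^p$. On $\{\tau=l\}$ its conditional expectation given the first $l-1$ packets is
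\[ u^{l-1}\EE u^\tau=\frac{\epsilon}{1-u(1-\epsilon)}F. \]
Let $u\uparrow(1-\epsilon)^{-1/p}$ and then $\epsilon\to0$. The factor in front of $F$ tends to $p'$.
\end{proof}

\section{The Comparisons -- Martingales and Saddle Points}\label{comparison}

\subsection{Local Spheres}
By \eqref{TE}, replacing $T_j$ with $E_j$ costs a factor $1+1/m_j$. We therefore measure how local a sphere is by the increasing function
\[ w(s):=\sum_j\frac{a_j(s)}{m_j}=e^s\big(N-\mu(s)\big). \]

\begin{proposition}\label{local}
If $1<p\le2$, $0<n<N$ and $f\ge0$, then
\[ \Big\|\max_{k\le n}\sigma_kf\Big\|_p^p\lesssim\big(p'+w(s_n)\big)\|f\|_p^p. \]
\end{proposition}

We need two lemmas. The first is a form of Efron's monotonicity theorem \cite{E}; we include its short proof.

\begin{lemma}\label{coupling}
There is a random ordering of $\{1,\dots,N\}$ whose initial segments $S_k$ satisfy $\PP(S_k=S)=m_S/Z_k$ whenever $|S|=k$.
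\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Let $S_k'$ and $Z_k'$ refer to the first $N-1$ coordinates, with $Z'_{-1}=Z'_N=0$. By Newton's inequalities the sequence $Z'_k$ is log-concave. Hence
\[ \alpha_k:=\frac{m_NZ'_{k-1}}{Z_k}=\frac{m_NZ'_{k-1}}{Z'_k+m_NZ'_{k-1}} \]
is nondecreasing, with $\alpha_0=0$ and $\alpha_N=1$. Insert $N$ into the ordering at an independent random position $\tau$ with $\PP(\tau\le k)=\alpha_k$. Then $S_k$ is $S'_{k-1}\cup\{N\}$ with probability $\alpha_k$ and $S'_k$ otherwise, which is the required law.
\end{proof}

\begin{lemma}\label{chain}
Let $S_0\subset\dots\subset S_n$ with $|S_k|=k$, and let $W:=\sum_{j\in S_n}1/m_j$. If $1<p\le2$ and $f\ge0$, then
\[ \Big\|\max_{k\le n}T_{S_k}f\Big\|_p^p\lesssim(p'+W)\|f\|_p^p. \]
\end{lemma}

\begin{proof}
We start with a form of Doob's inequality that remembers the coarsest term. Let $g\ge0$, let $\emptyset=B_0\subset\dots\subset B_r=B$, and put $G:=\max_lE_{B_l}g$ and $G_0:=E_Bg$. The set $\{G_0\le\lambda\}$ is measurable for every $\sigma$-algebra in the filtration, so Doob's weak-type inequality gives
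\[ \lambda\,|\{G_0\le\lambda<G\}|\le\sum_{\{G_0\le\lambda<G\}}g. \]
Multiply by $p\lambda^{p-2}$, integrate, and use $\sum gG_0^{p-1}=\|G_0\|_p^p$. This yields
\[ \|G\|_p^p\le p'\sum gG^{p-1}-\frac{\|G_0\|_p^p}{p-1}. \]
By Young's inequality $p'gG^{p-1}\le\frac{2^{p-1}}{p-1}g^p+\frac12G^p$, and $2^{p-1}\le p$. Therefore
\begin{equation}\label{doob}
\tfrac12\|G\|_p^p\le\|g\|_p^p+\frac{\|g\|_p^p-\|E_Bg\|_p^p}{p-1}.
\end{equation}

Suppose now that $\sum_{j\in B}1/m_j\le2$. Then $T_{B_l}g\le e^2E_{B_l}g$ by \eqref{TE}. Since $E_BT_B=E_B$, it follows that
\[ \|T_Bg\|_p^p\le e^{2(p-1)}\sum(T_Bg)(E_Bg)^{p-1}=e^{2(p-1)}\|E_Bg\|_p^p. \]
Hence $\|E_Bg\|_p^p\ge\|T_Bg\|_p^p-2(p-1)\|g\|_p^p$, and \eqref{doob} gives
\begin{equation}\label{block}
\Big\|\max_lT_{B_l}g\Big\|_p^p\lesssim\|g\|_p^p+\frac{\|g\|_p^p-\|T_Bg\|_p^p}{p-1}.
\end{equation}

List the elements of $S_n$ in order of appearance and cut the list into blocks, closing a block as soon as its sum of $1/m_j$ reaches $1$. There are at most $W+1$ blocks, each with sum at most $2$. To the block $B=S_{k'}\setminus S_k$ apply \eqref{block} with $g=T_{S_k}f$, so that $T_Bg=T_{S_{k'}}f$. When we add over the blocks, the first terms total at most $(W+1)\|f\|_p^p$ and the second terms telescope.
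\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
With the ordering of Lemma \ref{coupling} we have $\sigma_k=\EE\,T_{S_k}$. By Jensen's inequality and Lemma \ref{chain}, it is enough to show that $\EE W\le2w(s_n)$. From \eqref{mode} we have $\pi_{s_n}(n-1)\le\pi_{s_n}(n)$, that is, $Z_{n-1}/Z_n\le e^{s_n}$. Thus
\[ \EE W=\frac1{Z_n}\sum_{|S|=n}\sum_{j\in S}m_{S\setminus\{j\}}=(N-n+1)\frac{Z_{n-1}}{Z_n}\le2(N-n)e^{s_n}=2w(s_n).\qedhere \]
\end{proof}

\subsection{Spheres of Large Variance}
The second comparison depends on the following bounds at complex times, which are proved in \S\ref{techproof}.

\begin{proposition}\label{tech}
\begin{enumerate}[(i)]
\item If $0<\delta\le1$ and $|\im z|\le\arctan\sqrt\delta$, then $\N_z$ is a contraction of $L^{1+\delta}(X)$.
\item If $s,\theta\in\RR$ and $\delta=\delta(\theta):=\min(1,\tan^2\theta)$, then
\[ \|U_{s,\theta}f\|_{1+\delta}\le e^{-v(s)\delta/4}\|f\|_{1+\delta}. \]
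\end{enumerate}
\end{proposition}

\begin{proposition}\label{saddle}
Let $L\ge1$ and $0\le f\le e^L$. If $0<k<N$ and $v_k\ge144L$, there is a function $g_k\ge0$ such that
\[ \sigma_kf\lesssim1+\N_*f+g_k\quad\text{pointwise},\qquad\|g_k\|_1\lesssim\Big(\frac L{v_k}\Big)^2\|f\|_1. \]
\end{proposition}

\begin{proof}[Proof, Assuming Proposition \ref{tech}]
Write $s=s_k$, $v=v_k$, $p=1+1/L$ and $r=1/(4\sqrt L)$. Note that $\|f\|_p^p\le e\|f\|_1$. The function $\cos^4(\theta/2)$ has nonnegative Fourier coefficients and mean $3/8$. So \eqref{Udef} and \eqref{mode} give
\begin{equation}\label{contour}
\sigma_kf\lesssim\sqrt v\int_{-\pi}^\pi\cos^4(\theta/2)\,e^{-ik\theta}U_{s,\theta}f\,d\theta\le\sqrt v\int_{-\pi}^\pi\cos^4(\theta/2)\,|U_{s,\theta}f|\,d\theta.
\end{equation}
The weight serves to suppress $\theta=\pm\pi$, where there is no decay on the hypercube.

\medskip
\emph{The arc $|\theta|\le r$.} Since $2r\le\arctan L^{-1/2}$, Proposition \ref{tech}(i) shows that the analytic function $F(\zeta):=\N_{s+\zeta}f$ satisfies $\|F(\zeta)\|_p\le\|f\|_p$ for $|\zeta|\le2r$. Let $\Pi$ be the polynomial of degree at most three that agrees with $F$ at the points $\zeta_l:=l/\sqrt v$, $l=0,1,2,3$. These points lie in $[0,r]$. As they are real, Lagrange's formula gives
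\[ |\Pi(i\theta)|\lesssim(1+\sqrt v|\theta|)^3\,\N_*f. \]
For $|\zeta|\le r$, Hermite's remainder formula reads
\[ F(\zeta)-\Pi(\zeta)=\frac1{2\pi i}\oint_{|z|=2r}\prod_{l=0}^3\frac{\zeta-\zeta_l}{z-\zeta_l}\cdot\frac{F(z)}{z-\zeta}\,dz, \]
whence
\[ \|F(i\theta)-\Pi(i\theta)\|_p\lesssim(L/v)^2(1+\sqrt v|\theta|)^4\|f\|_p\qquad(|\theta|\le r). \]
By \eqref{phibound}, $|U_{s,\theta}f|\le e^{-v\theta^2/5}|F(i\theta)|$. So this arc contributes $\lesssim\N_*f+h$ to the right side of \eqref{contour}, where $h\ge0$ and $\|h\|_p\lesssim(L/v)^2\|f\|_p$. Finally, $h\le1+h^p$ and $\|h^p\|_1\lesssim(L/v)^2\|f\|_1$.

\medskip
\emph{The arcs $r\le|\theta|\le\pi$.} With $\delta=\delta(\theta)$, put $h_\theta:=(\sqrt v\,|U_{s,\theta}f|)^{1+\delta}$, so that $\sqrt v\,|U_{s,\theta}f|\le1+h_\theta$. We have $f^{1+\delta}\le e^{L\delta}f$, and $\sqrt v\,e^L\le e^{v/8}$ because $v\ge144L$. Proposition \ref{tech}(ii) and the inequality $\delta\ge\sin^2\theta$ now give
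\[ \|h_\theta\|_1\le\sqrt v\,\big(\sqrt v\,e^Le^{-v/4}\big)^\delta\|f\|_1\le\sqrt v\,e^{-v\sin^2\theta/8}\|f\|_1. \]
Moreover,
\[ \int_r^{\pi/2}\sqrt v\,e^{-v\sin^2\theta/8}\,d\theta\lesssim(vr^2)^{-2},\qquad\int_{\pi/2}^\pi\cos^4(\theta/2)\sqrt v\,e^{-v\sin^2\theta/8}\,d\theta\lesssim v^{-2}. \]
Both bounds are $\lesssim(L/v)^2$, so we may take
\[ g_k:=h^p+\int_{r\le|\theta|\le\pi}\cos^4(\theta/2)\,h_\theta\,d\theta.\qedhere \]
\end{proof}

\section{Intermediate and Distant Spheres}\label{distant}

When the $m_j$ differ, $v_k$ may rise and fall many times as $k$ grows. The next lemma nevertheless allows us to sum the errors in Proposition \ref{saddle}.

\begin{lemma}\label{variance}
If $u\le0$, then $v(u)\ge w(u)/2$ and
\[ \int_u^0\frac{ds}{v(s)}\le\frac2{w(u)}. \]
If $u\ge0$, then $v(u)\ge(N-\mu(u))/2$.
\end{lemma}

\begin{proof}
The two pointwise bounds hold because $1-a_j(u)\ge1/(2m_j)$ for $u\le0$, while $a_j(u)\ge1/2$ for $u\ge0$. For the integral, put $c_j:=a_j(u)/m_j=(e^{-u}+m_j)^{-1}$, so that $w(u)=\sum_jc_j$. By Cauchy--Schwarz,
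\[ \frac{w(u)^2}{v(s)}\le\sum_j\frac{c_j^2}{a_j(s)(1-a_j(s))}=\sum_jc_j^2\frac{(1+m_je^s)^2}{m_je^s}\le2\sum_jc_j^2\big(e^{-s}+m_je^s\big). \]
The integral of the right side over $[u,0]$ is at most $2\sum_jc_j^2(e^{-u}+m_j)=2w(u)$.
\end{proof}

\begin{proposition}\label{bounded}
There is an absolute constant $C_0$ such that, if $L\ge1$ and $0\le f\le e^L$, then
\[ \big\|(Mf-C_0)_+\big\|_1\lesssim L\|f\|_1. \]
\end{proposition}

\begin{proof}
Among the radii $0<k<N$, consider the local, intermediate and distant ones:
\begin{align*}
\K_1&:=\{k:w(s_k)\le288L\},\\
\K_2&:=\{k:s_k\le0,\ w(s_k)>288L\},\\
\K_3&:=\{k:s_k>0,\ N-k\ge288L\}.
\end{align*}
Let $\K_4$ consist of all other $k\in\{0,\dots,N\}$. Each of these has $k=0$ or $N-k<288L$, so $|\K_4|\lesssim L$.

By Lemma \ref{variance}, $v_k\ge144L$ on $\K_2\cup\K_3$. We claim that
\begin{equation}\label{sum}
\sum_{k\in\K_2\cup\K_3}v_k^{-2}\lesssim\frac1L.
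\end{equation}
On $\K_3$ this follows from $v_k\ge(N-k)/2$. The set $\K_2$ is an interval of integers. Suppose that it is nonempty, with least element $k_0$. If $k\in\K_2$ and $k>k_0$, then $|v'|\le\mu'$ shows that $v\le v_k+1\le2v_k$ on $[s_{k-1},s_k]$. Hence
\[ v_k^{-2}=v_k^{-2}\int_{s_{k-1}}^{s_k}v(s)\,ds\le4\int_{s_{k-1}}^{s_k}\frac{ds}{v(s)}. \]
By Lemma \ref{variance}, the sum over $\K_2$ is at most $v_{k_0}^{-2}+8/w(s_{k_0})\lesssim1/L$. This proves \eqref{sum}.

Let $p=1+1/L$, so that $p'=L+1$ and $\|f\|_p^p\le e\|f\|_1$. Proposition \ref{saddle} and the inequality $u\le1+u^p$ give
\[ Mf\lesssim1+\Big(\max_{k\in\K_1}\sigma_kf\Big)^p+(\N_*f)^p+\sum_{k\in\K_2\cup\K_3}g_k+\sum_{k\in\K_4}\sigma_kf, \]
where an empty maximum is zero. Each of the four nonconstant terms has $L^1$ norm $\lesssim L\|f\|_1$. For the first this is Proposition \ref{local}. For the second it is Proposition \ref{noisemax}, as $(2L+2)^{1+1/L}\lesssim L$. For the third it is \eqref{sum}, and for the fourth it is the bound on $|\K_4|$.
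\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
We proved \eqref{lower} in \S\ref{noise}. Let $f\ge0$ and $\lambda>0$. For $n\ge1$ put $f_n:=f1_{\{2^{n-1}\lambda<f\le2^n\lambda\}}$, so that $Mf\le\lambda+\sum_nMf_n$. Applying Proposition \ref{bounded} to $2^nf_n/\lambda$ with $L=2n$, we obtain
\[ \big\|(Mf-(1+C_0)\lambda)_+\big\|_1\le\sum_{n\ge1}\big\|(Mf_n-2^{-n}C_0\lambda)_+\big\|_1\lesssim\sum_{n\ge1}n\|f_n\|_1. \]
This gives \eqref{LlogL}.

For $1<p\le2$, multiply \eqref{LlogL} by $\lambda^{p-2}$ and integrate, using
\[ \int_0^u(u-\lambda)\lambda^{p-2}\,d\lambda=\frac{u^p}{p(p-1)},\qquad\int_0^u\lambda^{p-2}\log\frac{eu}\lambda\,d\lambda=\frac{p\,u^{p-1}}{(p-1)^2}. \]
We get $\|Mf\|_p^p\lesssim(p-1)^{-1}\|f\|_p^p$, which implies \eqref{Lp} in this range. In particular, the $L^2$ norm of $M$ is at most an absolute constant $A\geq 1$. For $p>2$, apply the Riesz--Thorin theorem between $L^2$ and $L^\infty$ to the linear operators $f\mapsto\sigma_{k(x)}f(x)$, where $k(\cdot)$ is arbitrary. It bounds the $L^p$ norm of $M$ by $A^{2/p}\le1+2A/p$.
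\end{proof}

\section{The Weak-Type Endpoint in $\Z_{m+1}^N$}\label{endpoint}

In this section $m_1=\dots=m_N=m$. Implied constants remain absolute. Let $\Lambda:=\sum_j(I-E_j)$. This is a positive semidefinite symmetric matrix with nonpositive off-diagonal entries and $\Lambda1=0$, and
\begin{equation}\label{form}
\sum_x(\Lambda F)(x)G(x)=\frac1{m+1}\sum_{\{x,x'\}}\big(F(x)-F(x')\big)\big(G(x)-G(x')\big).
\end{equation}
The last sum runs over edges, meaning unordered pairs with $|x-x'|=1$. By \eqref{noisedef}, $\N_z$ acts as $\rho(z)^n$ on the eigenspace $\{\Lambda=n\}$. So for $z\ne0$,
\begin{equation}\label{heat}
\partial_z\N_z=-\gamma(z)\Lambda\N_z,\qquad\gamma(z):=-\frac{\rho'(z)}{\rho(z)}=\frac{(m+1)e^z}{(1-e^z)(1+me^z)}.
\end{equation}
On the real line $\gamma(s)$ has the sign of $-s$. Thus moving $s$ toward the origin, from either side, runs the semigroup $e^{-\tau\Lambda}$ forward.

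Cover $\RR\setminus\{0\}$ by the \emph{short} intervals $\pm[2^{-n},2^{1-n}]$ and the \emph{unit} intervals $\pm[n,n+1]$, $n\ge1$. For such an interval $J$ put
\[ b:=|J|,\qquad v_J:=\max_Jv,\qquad R:=b\sqrt{v_J},\qquad M_Jf:=\max_{k:\,s_k\in J}\sigma_kf. \]

\begin{proposition}\label{oneinterval}
If $R\ge8$ and $f\ge0$, then $\|M_Jf\|_{L^{1,\infty}}\lesssim\sqrt{v_J}\,R^{-1/3}\log R\ \|f\|_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{WEAK}, Assuming Proposition \ref{oneinterval}]
Note that $v(0)=Nm/(m+1)^2\approx N/m$. For the lower bound take $f=1_{\{0\}}$. Then $Mf\ge1/\max_kZ_k$ everywhere, so the weak-type norm is at least $|X|/\max_kZ_k=1/\max_k\pi_0(k)$. By Fourier inversion and \eqref{phibound}, $\pi_0(k)\lesssim v(0)^{-1/2}$.

For the upper bound, the weak-type norm of a maximum of operators is at most the sum of their weak-type norms, and each $\sigma_k$ has norm at most $1$.

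On the short intervals $v_J\approx v(0)$ by \eqref{derivs}, so $R\approx b\sqrt{v(0)}$ with $b$ dyadic. Those with $R\ge8$ therefore contribute $\lesssim\sqrt{v(0)}$ in total. The others, together with the origin, lie in a subinterval of $[-1,1]$ of length $\lesssim v(0)^{-1/2}$. Since $\mu'=v$, it contains $\lesssim1+\sqrt{v(0)}$ of the points $s_k$.

A unit interval with $R\ge8$ contributes $\lesssim v_J^{1/3}\log(2N)$. Since $v(s)\le Ne^{-|s+\log m|}$, these contributions sum to $\lesssim N^{1/3}\log(2N)$. Every radius not yet counted has $k\in\{0,N\}$ or $v_k=k(N-k)/N<64$, and there are $O(1)$ such radii.
\end{proof}

\subsection{A Logarithmic Bound for the Semigroup}
The next lemma adapts the method of \cite{SpS}. The decomposition by an obstacle problem and the operator with potential $\kappa/u$ are taken from that paper.

\begin{lemma}\label{balayage}
Let $g\ge0$, $\tau_0>0$ and $A\ge2$. Then
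\[ \Big\|\sup_Q\frac1{|Q|}\int_Qe^{-\tau\Lambda}g\,d\tau\Big\|_{L^{1,\infty}}\lesssim\log A\ \|g\|_1, \]
where $Q$ ranges over the subintervals of $[0,\tau_0]$ with $|Q|\ge\tau_0/A$.
\end{lemma}

\begin{proof}
Rescale time so that $Q\subset[0,1]$, and put $\LL:=I+\tau_0\Lambda$. If $Q$ has center $\tau_Q$, the Fej\'er kernel $\int(1-|Q||\omega|)_+e^{-i\omega(\tau-\tau_Q)}\,d\omega$ is nonnegative, and it is $\gtrsim1/|Q|$ on $Q$. Integrating it against $e^{-\tau\LL}g$ over $\tau>0$ shows that the supremum in the lemma is at most a constant times
\[ \Gamma:=\int_{-A}^A\big|(i\omega+\LL)^{-1}g\big|\,d\omega. \]

Fix $\kappa>0$. Let $u$ minimize $\frac12\langle\LL u,u\rangle-\langle g-\kappa,u\rangle$ over $u\ge0$, and set $\Omega:=\{u>0\}$ and $\nu:=g-\LL u$. Minimality gives $\nu\le\kappa$, with equality on $\Omega$. Off $\Omega$ we have $\LL u\le0$. So $\nu\ge0$ everywhere, and $\sum\nu=\sum g-\sum u\le\|g\|_1$. Hence
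\[ |\Omega|\le\|g\|_1/\kappa,\qquad\|\nu\|_2^2\le\kappa\|g\|_1. \]

Let $K$ be the $\Omega\times\Omega$ submatrix of $\LL$ plus the diagonal matrix $\kappa/u$. It is positive definite, $e^{-\tau K}$ has nonnegative entries, and $Ku=g$ on $\Omega$. Therefore
\[ u_\omega:=(i\omega+K)^{-1}(g|_\Omega)=\int_0^\infty e^{-i\omega\tau}e^{-\tau K}(g|_\Omega)\,d\tau, \]
extended by zero, satisfies $|u_\omega|\le u$. Put $\nu_\omega:=g-(i\omega+\LL)u_\omega$. On $\Omega$ we have $\nu_\omega=\kappa u_\omega/u$. Off $\Omega$ we have $|\nu_\omega|\le g+|\LL u_\omega|\le g-\LL u$. Thus $|\nu_\omega|\le\nu$ everywhere.

Off $\Omega$ the functions $(i\omega+\LL)^{-1}g$ and $(i\omega+\LL)^{-1}\nu_\omega$ coincide, and the $L^2$ norm of the second is at most $(1+\omega^2)^{-1/2}\|\nu\|_2$. So $\|\Gamma\|_{L^2(X\setminus\Omega)}\lesssim\log A\,\|\nu\|_2$, and
\[ |\{\Gamma>\lambda\}|\lesssim\frac{\|g\|_1}\kappa+\frac{\kappa\log^2A\,\|g\|_1}{\lambda^2}. \]
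Take $\kappa=\lambda/\log A$.
\end{proof}

For the rest of the section fix $J$ with $R\ge8$, and fix $f\ge0$. Let $J^*$ be the concentric interval of length $2b$, and let $s^*$ be its endpoint farther from the origin. The distance from $J^*$ to the origin is at least $b/2$, and $v\approx v_J$ on $J^*$. Also
\begin{equation}\label{gamma}
\Big|\frac{\gamma'(z)}{\gamma(z)}\Big|=\Big|\frac1{1-e^z}-\frac{me^z}{1+me^z}\Big|\lesssim\frac1b\qquad(\re z\in J^*,\ |\im z|\le1).
\end{equation}
Put $\ell:=v_J^{-1/2}=b/R\le b/8$ and
\[ G:=\sup\{\N_sf:\operatorname{dist}(s,J)\le\ell\}. \]

\begin{lemma}\label{Gweak}
We have $\|G\|_{L^{1,\infty}}\lesssim\log R\ \|f\|_1$.
\end{lemma}

\begin{proof}
Let $\operatorname{dist}(s,J)\le\ell$ and $0\le y\le\ell$. By \eqref{derivs}, $\partial_s^2\log\pi_s(n)=-v(s)$. It follows that $\pi_s(n)^2\lesssim\pi_{s+y}(n)\pi_{s-y}(n)$, and so $\pi_s(n)\lesssim\pi_{s+y}(n)+\pi_{s-y}(n)$, for every $n$. Averaging in $y$ gives
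\[ \N_sf\lesssim\frac1\ell\int_{s-\ell}^{s+\ell}\N_uf\,du. \]
By \eqref{heat}, for $u\in J^*$ we have $\N_uf=e^{-\tau(u)\Lambda}\N_{s^*}f$ with $\tau(u):=\int_{s^*}^u\gamma\ge0$. By \eqref{gamma}, $|\tau'|$ varies by a bounded factor on $J^*$. So $\tau$ maps $[s-\ell,s+\ell]$ to a subinterval of $\tau(J^*)$ of relative length $\approx1/R$. Change variables and apply Lemma \ref{balayage} with $g=\N_{s^*}f$ and $A\approx R$.
\end{proof}

\subsection{An Energy Estimate in Complex Time}
By \eqref{mode} we have $M_Jf\lesssim\sqrt{v_J}\,G$, so Lemma \ref{Gweak} proves Proposition \ref{oneinterval} apart from the factor $R^{-1/3}$. To gain that factor we show that $U_{s,\theta}f$ is small on average wherever $\N_sf$ is not large. For $\kappa>0$ define
\[ \xi_{s,\theta}:=\frac{|U_{s,\theta}f|}{\kappa+\N_sf}. \]
By \eqref{Udef}, $|U_{s,\theta}f|\le\N_sf$, so $0\le\xi_{s,\theta}\le1$.

\begin{lemma}\label{energy}
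There is an absolute constant $\epsilon>0$ such that, for all $\kappa,\theta_0>0$, the function
\[ \Xi:=\int_{J^*}\int_{\theta_0\le|\theta|\le\epsilon b}\xi_{s,\theta}^2\,d\theta\,ds\qquad\text{satisfies}\qquad\|\Xi\|_1\lesssim\frac{b\ell^2}{\theta_0}\cdot\frac{\|f\|_1}\kappa. \]
\end{lemma}

\begin{proof}
Fix $0<|\alpha|\le\epsilon b$. For $0\le y\le2b$, let $s=s(y)$ cross $J^*$ at unit speed starting from $s^*$, and let $\theta=\theta(y):=\alpha e^{y/b}$. Dots denote derivatives in $y$. Put
\[ H:=\kappa+\N_sf,\qquad g:=|\varphi_s(\theta)|\,\N_{s+i\theta}f,\qquad\eta:=g/H, \]
so that $|\eta|=\xi_{s,\theta}\le1$. By \eqref{heat},
\[ \dot H=-\gamma_0\Lambda H,\qquad\dot g=-\gamma_0\zeta\Lambda g-Dg, \]
where
\[ \gamma_0:=\gamma(s)\dot s>0,\qquad\zeta:=\frac{\gamma(s+i\theta)(\dot s+i\dot\theta)}{\gamma(s)\dot s},\qquad D:=-\frac d{dy}\log|\varphi_s(\theta)|. \]
We have $|\dot\theta|=|\theta|/b\le e^2\epsilon$. By \eqref{gamma} we can choose $\epsilon$ so small that $|\theta|\le1$ and $|\zeta-1|\le1/2$.

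Next, $|\varphi_s(\theta)|^2=(1-q)^N$ with $q:=4N^{-1}v(s)\sin^2(\theta/2)$. Since $\theta\cot(\theta/2)\ge3/2$ and $b\le1$,
\[ \frac{\dot q}q\ge-1+\frac\theta b\cot\frac\theta2\ge\frac1{2b}. \]
Hence
\begin{equation}\label{damping}
2D=\frac{N\dot q}{1-q}\gtrsim\frac{v_J\alpha^2}b.
\end{equation}

We now differentiate $\|\eta\|_2^2=\sum|g|^2H^{-2}$. On an edge $\{x,x'\}$ write $\eta,\eta'$ for the two values of $\eta$, and set
\[ r:=\frac{H(x)}{H(x')},\qquad d:=r+r^{-1}-2\geq 0,\qquad t:=\frac{r-r^{-1}}2. \]
Then \eqref{form} gives
\begin{equation}\label{twoderivs}
\frac d{dy}\|\eta\|_2^2+2D\|\eta\|_2^2=-\frac{2\gamma_0}{m+1}\sum_{\{x,x'\}}B,\qquad\frac d{dy}\sum_x\log\frac H\kappa=\frac{\gamma_0}{m+1}\sum_{\{x,x'\}}d,
\end{equation}
where
\[ B:=\re\Big[\zeta\big(|\eta|^2+|\eta'|^2-r\eta\overline{\eta'}-r^{-1}\overline\eta\eta'\big)\Big]-(1-r^{-1})|\eta|^2-(1-r)|\eta'|^2. \]
Substituting $r^{\pm1}=1+d/2\pm t$ and writing $\Delta:=|\eta-\eta'|\le2$, we find
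\[ B=\re\Big[\zeta\big(\Delta^2-d\re(\eta\overline{\eta'})-2it\im(\eta\overline{\eta'})\big)\Big]+\frac d2\big(|\eta|^2+|\eta'|^2\big)-t\big(|\eta|^2-|\eta'|^2\big). \]
Here $|\im(\eta\overline{\eta'})|\le\Delta$, $\big||\eta|^2-|\eta'|^2\big|\le2\Delta$, and $|t|=(d+d^2/4)^{1/2}\le\sqrt d+d/2$. Using $|\zeta-1|\le1/2$, we obtain
\[ B\ge\tfrac12\Delta^2-\tfrac32d-3|t|\Delta\ge\tfrac12\Delta^2-3\sqrt d\,\Delta-\tfrac92d\ge-9d. \]
So \eqref{twoderivs} yields
\[ \frac d{dy}\|\eta\|_2^2+2D\|\eta\|_2^2\le18\,\frac d{dy}\sum_x\log\frac H\kappa. \]
Both $|\eta|^2$ and $\log(H/\kappa)$ lie between $0$ and $\N_sf/\kappa$, and $\|\N_sf\|_1=\|f\|_1$. Integrating in $y$ and using \eqref{damping}, we conclude that
\[ \int_0^{2b}\|\xi_{s(y),\theta(y)}\|_2^2\,dy\lesssim\frac{b\ell^2}{\alpha^2}\cdot\frac{\|f\|_1}\kappa. \]
Finally, integrate over $e^{-2}\theta_0\le|\alpha|\le\epsilon b$. These paths cover the region defining $\Xi$, and the Jacobian of $(y,\alpha)\mapsto(s,\theta)$ has modulus at most $e^2$.
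\end{proof}

\subsection{Proof of Proposition \ref{oneinterval}}
\begin{proof}
Let $s_k\in J$ and $|s-s_k|\le\ell$. The function $s\mapsto\log\pi_s(k)$ has a critical point at $s_k$ and second derivative $-v$, so \eqref{mode} gives $\pi_s(k)\gtrsim\ell$. The function $\chi(\theta):=(1-|\theta|/(\epsilon b))_+$ has integral $\epsilon b$ and nonnegative Fourier transform. By \eqref{Udef},
\[ b\ell\,\sigma_kf\lesssim\int\chi(\theta)e^{-ik\theta}U_{s,\theta}f\,d\theta\le\int_{|\theta|\le\epsilon b}|U_{s,\theta}f|\,d\theta. \]
Fix $\kappa>0$ and put $\theta_0:=bR^{-1/3}$. On the set $\{G\le\kappa\}$ we have $|U_{s,\theta}f|\le2\kappa\xi_{s,\theta}$. Average over $|s-s_k|\le\ell$, using $\xi_{s,\theta}\le1$ for $|\theta|\le\theta_0$ and Cauchy--Schwarz on the remaining range, if any. This gives
\[ b\ell\,M_Jf\lesssim\kappa\Big(\theta_0+\big(b\,\Xi/\ell\big)^{1/2}\Big)\qquad\text{on }\{G\le\kappa\}. \]
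By Lemma \ref{energy},
\[ \big|\{b\,\Xi/\ell>\theta_0^2\}\big|\lesssim\frac{b^2\ell}{\theta_0^3}\cdot\frac{\|f\|_1}\kappa=\frac{\|f\|_1}\kappa, \]
and by Lemma \ref{Gweak}, $|\{G>\kappa\}|\lesssim\log R\,\|f\|_1/\kappa$. Outside these two sets,
\[ M_Jf\lesssim\frac{\kappa\theta_0}{b\ell}=\kappa\sqrt{v_J}\,R^{-1/3}. \]
Since $\kappa$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Proposition \ref{tech}}\label{techproof}
We return to arbitrary $m_1,\dots,m_N$ and recall what remains to be shown.

\begin{prop}[restatement]
\begin{enumerate}[(i)]
\item If $0<\delta\le1$ and $|\im z|\le\arctan\sqrt\delta$, then $\N_z$ is a contraction of $L^{1+\delta}(X)$.
\item If $s,\theta\in\RR$ and $\delta=\min(1,\tan^2\theta)$, then $\|U_{s,\theta}f\|_{1+\delta}\le e^{-v(s)\delta/4}\|f\|_{1+\delta}$.
\end{enumerate}
\end{prop}

Both parts reduce to one coordinate. Complex two-point inequalities of the following kind go back to Weissler \cite{W}. We need only the right order $\sqrt{p-1}$ for the angle, and this follows from real hypercontractivity.

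\begin{lemma}\label{twopoint}
Let $1<p\le2$ and $\omega=re^{i\theta}$, with $r>0$ and $|\theta|\le\arctan\sqrt{p-1}$. Then for either sign and every $j$,
\[ \|(I\pm\omega T_j)f\|_p\le|1+\omega|\,\|f\|_p. \]
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\C$, consider the convex function
\[ \Psi(\zeta):=\Big(\frac{|\alpha+\zeta\beta|^p+|\alpha-\zeta\beta|^p}2\Big)^{1/p},\qquad\zeta\in\C. \]
Bonami's two-point inequality \cite{Bo} says that $\alpha+\beta\varepsilon\mapsto\alpha+\sqrt{p-1}\,\beta\varepsilon$ is a contraction from $L^p$ to $L^2$ of a uniform sign $\varepsilon$. This operator has a nonnegative kernel, so the inequality holds for complex functions too. Hence
\[ \Psi\big(\pm i\sqrt{p-1}\big)\le\big(|\alpha|^2+(p-1)|\beta|^2\big)^{1/2}\le\Psi(1)=\Psi(-1). \]
By convexity, $\Psi\le\Psi(1)$ on the rhombus $|\re\zeta|+|\im\zeta|/\sqrt{p-1}\le1$. The rhombus contains
\[ \zeta=\frac{1-\omega}{1+\omega}=\frac{1-r^2-2ir\sin\theta}{1+r^2+2r\cos\theta}, \]
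because $|1-r^2|\le1+r^2$ and $|\sin\theta|\le\sqrt{p-1}\cos\theta$. Taking $\alpha=(A+B)/2$ and $\beta=(A-B)/2$, we obtain
\[ |A\pm\omega B|^p+|B\pm\omega A|^p\le|1+\omega|^p\big(|A|^p+|B|^p\big)\qquad(A,B\in\C) \]
with the plus signs. Replacing $B$ by $-B$ gives the minus signs.

Apply this with $A=f(x)$ and $B=f(x')$, and sum over the unordered pairs $x\sim_jx'$ that differ in the $j$th coordinate only. With Jensen's inequality this gives
\[ \|(I\pm\omega T_j)f\|_p^p\le\sum_x\frac1{m_j}\sum_{x'\sim_jx}|f(x)\pm\omega f(x')|^p\le|1+\omega|^p\|f\|_p^p.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{tech}]
For (i), apply Lemma \ref{twopoint} with $\omega=m_je^z$ to each factor in \eqref{noisedef}.

For (ii), we claim that the norm of $(1-a_j)I+a_je^{i\theta}T_j$ on $L^{1+\delta}$ is at most
\begin{equation}\label{factor}
\big(1-2a_j(1-a_j)(1-|\cos\theta|)\big)^{1/2}.
\end{equation}
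This is trivial when $\delta=0$. Otherwise there are two cases.
\begin{enumerate}[{Case} 1:]
\item $0<\delta<1$. Write $e^{i\theta}=\pm e^{i\theta'}$ with $|\theta'|=\arctan\sqrt\delta$. Lemma \ref{twopoint}, with $\omega=e^{i\theta'}a_j/(1-a_j)$, bounds the norm by $|1-a_j+a_je^{i\theta'}|$. This equals \eqref{factor}.
\item $\delta=1$. On $L^2$ the operator $T_j$ is self-adjoint with spectrum in $[-1,1]$. For $u\in[-1,1]$, the number $|1-a_j+a_je^{i\theta}u|$ is at most \eqref{factor}.
\end{enumerate}
Multiplying over $j$ bounds the norm of $U_{s,\theta}$ by $\exp\big(-v(s)(1-|\cos\theta|)\big)$. Since $1-|\cos\theta|\ge\frac12\sin^2\theta\ge\delta/4$, the proof is complete.
\end{proof}

\end{document}
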